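\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{theorem*}{Theorem}
\newtheorem*{lemma}{Lemma}
\newtheorem*{klemma}{Key-Lemma}
\newtheorem*{proposition}{Proposition}
\newtheorem*{corollary}{Corollary}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\cat}{\mathsf{cat}}
\newcommand{\opp}{\mathrm{opp}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

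\title{Koszul duality in deformation quantization\\ over a Poisson base}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}\maketitle

\begin{abstract}
Let $E$ be a vector bundle over a manifold $M$, and let $\alpha$ be a Poisson bivector on its total space which is invariant under dilations. It induces Poisson structures on $M$ and on $E^*[1]$, so Kontsevich's quantization produces three algebras. We prove that the quantizations of $S(E^*)$ and $\Lambda(E)$ are Koszul algebras over the quantization of $M$, and that they are Koszul dual. (In the complex case the duality is twisted by a square root of $\det E$.) When $M$ is a point, this is the theorem of Shoikhet and of Calaque, Felder, Ferrario and Rossi. The main step is to identify the degree zero parts of the two algebras with the quantization of $M$. For this we add a drift to Kontsevich's propagator and prove a vanishing lemma for the resulting integrals.
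\end{abstract}

\section*{Introduction}
We prove a relative form of Shoikhet's theorem on Koszul duality in deformation quantization, in which the ground ring $\C[[\hbar]]$ is replaced by the quantization of an arbitrary Poisson manifold. We first state the result and then describe the proof.

\subsection{}
Let $V$ be a finite-dimensional vector space. Exchanging coordinates and derivations gives an isomorphism $\cD$ between the Lie algebras of polyvector fields on $V$ and on $V^*[1]$. A quadratic Poisson bivector on $V$ therefore deforms both $S(V^*)$ and $\Lambda(V)$. Shoikhet [Sh1] proved that for Tamarkin's quantization the two deformed algebras are Koszul dual over $\C[[\hbar]]$. Calaque, Felder, Ferrario and Rossi [CFFR] proved the same for Kontsevich's quantization.

In Koszul duality the degree zero part of an algebra may be any ring, and [Sh1, Section 1.3] mentions the possibility of sheaves of Koszul dual algebras over a commutative base. We consider the situation where the base is quantized together with the fibres.

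\subsection{}
Throughout the paper, $M$ is a connected $C^\infty$ manifold, a connected Stein manifold, or a connected smooth affine variety over $\C$. Functions are complex-valued. Let $E$ be a vector bundle on $M$. We call a Poisson bivector on the total space of $E$ \emph{quadratic} if it is invariant under the dilations of the fibres. In coordinates $x^i$ on the base and $y^a$ on the fibres it has the form
\begin{equation}\label{alpha}
\alpha=\pi^{ij}(x)\,\partial_i\wedge\partial_j+N^{ia}_b(x)\,y^b\,\partial_i\wedge\partial_a+c^{ab}_{cd}(x)\,y^cy^d\,\partial_a\wedge\partial_b .
\end{equation}
The first summand is a Poisson bivector $\pi$ on $M$. An example is the standard Poisson structure on $m\times n$ matrices, fibred over $m\times(n-1)$ matrices.

The isomorphism $\cD$ exists for vector bundles as well [CF]. Applying Kontsevich's quantization to $M$, $E$ and $E^*[1]$, we obtain three algebras
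\[
R=\cO(M)_\pi,\qquad \cA=S(E^*)_\alpha,\qquad \cB=\Lambda(E)_{\cD(\alpha)} .
\]
The last two are graded.

\subsection{}
Here is our result.

\begin{theorem*}
Let $\alpha$ be a quadratic Poisson bivector on $E$.
\begin{itemize}
\item[(1)] The degree zero parts of $\cA$ and of $\cB$ are isomorphic to $R$, and both algebras are Koszul over $R$.
\item[(2)] Suppose that $\det E$ has a flat connection, as it does for every real $C^\infty$ bundle. Then, in the categories of graded modules,
\[
\Ext^\bullet_{\mathrm{Mod}\text{-}\cA}(R,R)\cong\cB,\qquad \Ext^\bullet_{\cB\text{-}\mathrm{Mod}}(R,R)\cong\cA^{\opp}.
\]
More generally, let $L$ be a line bundle such that $L^2\otimes(\det E)^{-1}$ has a flat connection. Then these formulas hold with the module $R$ replaced by an invertible $R$-bimodule which deforms $L$.
\end{itemize}
\end{theorem*}

The final form of the theorem, in Section 6.1, allows formal Poisson structures and arbitrary positive weights on the fibres. It has the following consequence (Section 6.5). A star-product on $M$ extends to a graded star-product on $S(E^*)$ if and only if its Kontsevich class lifts to a quadratic Poisson structure on $E$.

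\subsection{}
The difficult assertion is the identification of the degree zero parts. It says that the Poisson maps $M\to E\to M$ become homomorphisms of the quantized algebras. Kontsevich's quantization has no such functoriality in general. It already fails for the inclusion of a zero of a Poisson bivector [W].

The difficulty is visible in the formula. If $f$ and $g$ depend only on $x$, then $f\star g$ contains the graphs of the star-product of $\pi$. It also contains all the graphs in which the fibre indices run along closed cycles. The first of these gives a nonzero multiple of $\hbar^2\tr(N^iN^j)\,\partial_if\,\partial_jg$, and the later ones involve all three summands of \eqref{alpha}. We have to show that all these terms together are removed by a gauge transformation, with no correction to $\pi$.

\subsection{}
In the plane, the angle form is the flux of a Brownian motion starting at the origin. On the edges which carry a fibre index we replace it by the flux of a Brownian motion with a drift.

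At small distances the drift is invisible, and we recover Kontsevich's formula for $E$. At large distances it suppresses every closed cycle of such edges, because a cycle cannot follow the drift all the way round. There we recover Kontsevich's formula for $M$. Stokes' formula compares the two regimes.

The comparison has extra terms, coming from groups of points which stay at a finite distance from each other and move far away from the real line. These terms are the possible corrections to $\pi$. Our Key-Lemma says that each of them is zero.

\subsection{}
The closest earlier result is the formality theorem for two linear branes in [CFFR]. For a trivial bundle over a vector space it gives an $A_\infty$ bimodule between $\cA$ and $\cB$, but it does not compare their degree zero parts with $R$. We use that theorem in Section 5 and globalize it. Other developments of Shoikhet's theorem, such as [CFR] and [X], also concern vector spaces.

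Several ideas in the proof are borrowed. The drift is a form of Witten's deformation of the de Rham differential [Wi]. Propagators concentrated in one direction were used in [Sh2] to exclude oriented cycles. Configuration spaces with a scale, and the morphisms given by integrals over them, are due to Merkulov [M]. The case of zero drift in Section 4 is the heat kernel proof of Kontsevich's vanishing lemma, see [BG], [WW]. To our knowledge, the case of nonzero drift is new.

We work with Kontsevich's weights only. Over a point, Shoikhet's theorem holds for every Drinfeld associator. We do not prove assertion (1) in that generality.

\subsection{}
Section 1 recalls the quantization of a vector bundle and describes its degree zero part. Section 2 introduces the propagator with a drift. In Section 3 we construct the gauge transformation, assuming the Key-Lemma, which is proved in Section 4. Section 5 constructs the Koszul bimodule over $M$, and Section 6 contains the proof of the Main Theorem.

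\section{Kontsevich's quantization of a vector bundle}

\subsection{The local formula}
Let $W$ and $V=\bigoplus_{j\ge1}V_j$ be finite-dimensional vector spaces. Let $\cO$ be the algebra of formal power series on $W$, and put
\[
A=\cO\otimes S(V^*),\qquad B=\cO\otimes\Lambda(V),\qquad G=GL(W)\times\textstyle\prod_jGL(V_j).
\]
The subspace $V\subset B$ has cohomological degree $1$. We give \emph{weight} $0$ to $\cO$, and weight $j$ to $V_j^*\subset A$ and to $V_j\subset B$. A polyvector field is \emph{invariant} if it has weight zero. The isomorphism $\cD$ identifies the invariant polyvector fields of $A$ with those of $B$. Restricting an invariant polyvector field $\gamma$ to $\cO$, we get a polyvector field $\bar\gamma$ on $W$, and $\gamma\mapsto\bar\gamma$ is a map of Lie algebras.

Everything said about $A$ in Sections 1--3 applies equally to $B$, with the sign conventions of [CF].

Consider graphs with $n$ \emph{aerial} vertices, placed in the upper half-plane $\HH$, and $m$ \emph{ground} vertices, placed in order on $\R$. Every edge starts at an aerial vertex and ends at a different vertex. We label each edge $e$ by an integer $j_e\ge0$, and allow parallel edges with different labels. Let $D_\Gamma$ be Kontsevich's operator of the graph $\Gamma$, in which the summation index of $e$ runs over the coordinates of weight $j_e$. Put
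\[
\varphi(z,z')=\arg\frac{z'-z}{z'-\bar z},\qquad \omega=\frac{d\varphi}{2\pi},
\]
and let $\omega_\Gamma$ be the product of the forms $\omega(z,z')$ over all edges $z\to z'$. Let $C_{n,m}$ be the space of configurations modulo real translations and dilations.

Let $\Omega$ be the de Rham algebra of an open subset of $M$. By a \emph{Maurer--Cartan element} we mean a solution $\gamma=\xi+\alpha$ of the equation $d\gamma+\frac12[\gamma,\gamma]=0$ of the following kind: $\xi$ is a $1$-form with values in invariant vector fields, and $\alpha=\hbar\alpha_1+\hbar^2\alpha_2+\dots$ is a $0$-form with values in invariant bivector fields. By the formality theorem [K], [CF], the operations
\begin{equation}\label{mu}
\mu_m(\gamma)=\sum_{n\ge0}\frac1{n!}\sum_\Gamma\Bigl(\int_{C_{n,m}}\omega_\Gamma\Bigr)D_\Gamma(\gamma,\dots,\gamma),
\end{equation}
together with $d$, form a curved $A_\infty$ structure on $\Omega\,\widehat\otimes\,A[[\hbar]]$.

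We use two further facts from [K]. By Lemma 6.6 there, products of angle forms have zero integral over configurations of $k\ge3$ points in $\C$ modulo translations and dilations. By Section 7.3 there,
\begin{equation}\label{biv}
\int_{z\in\HH}\omega(z_1,z)\wedge\omega(z,z_2)=0\qquad(z_1\in\HH,\ z_2\in\HH\cup\R).
\end{equation}
For $z_1=z_2$, this is clear from the reflection in the vertical line through $z_1$. As a consequence, the Taylor components $\U_n$, $n\ge2$, of the formality morphism vanish if one argument is a linear vector field, or if all arguments are vector fields.

\subsection{Globalization}
We follow [CFT], [D], [CF]. Let $E=\bigoplus_{j\ge1}E_j$ be a vector bundle with fibre $V$ over a manifold $M$ of dimension $\dim W$. Let $\alpha=\hbar\alpha_1+\dots$ be a formal Poisson bivector of weight zero on $E$.

Choose connections on $TM$ and on all $E_j$. A frame at a point then gives formal coordinates on $M$ and a formal trivialization of $E$. In this way the jets of sections of $S(E^*)$ become a bundle with fibre $A$ and structure group $G$. In a local frame, its canonical flat connection is $d+\xi$, where $\xi$ takes values in invariant vector fields of the form
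\begin{equation}\label{fiblin}
a^i(x)\,\partial_i+a^b_c(x)\,y^c\,\partial_b .
\end{equation}
We denote the jet of $\alpha$ by the same letter. Then $\gamma=\xi+\alpha$ is a Maurer--Cartan element. A change of frame acts on $\gamma$ through $G$ and adds a $1$-form with values in the Lie algebra of $G$.

Let $\h(A)$ be the dg Lie algebra of forms on $M$ with values in the weight-preserving polydifferential Hochschild cochains of $A$. Its differential is the sum of the flat connection and the Hochschild differential. By the vanishing properties of $\U_n$, the terms of \eqref{mu} divisible by $\hbar$ do not depend on the frame. They solve the Maurer--Cartan equation in $\hbar\,\h(A)[[\hbar]]$.

The de Rham complex of the flat connection is exact in positive degrees [D]. Its horizontal sections are the polydifferential cochains of $\Gamma(M,S(E^*))$. So our solution is gauge equivalent to a horizontal one, which is unique up to equivalence. This defines the graded algebra $\cA=\bigoplus_j\cA_j$, whose components are $\hbar$-adically complete. Since \eqref{mu} is invariant under translations along $V$, it is the usual Kontsevich quantization of the manifold $E$.

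The same construction for $B$ and $\cD(\gamma)$ gives an $A_\infty$ algebra $\cB=\bigoplus_j\cB_j$. It has no curvature, because $B$ has no elements of weight $0$ and degree $2$. If $E=E_1$, then weight and degree coincide on $B$, and $\cB$ is an associative algebra with no other operations.

Finally, the construction for $\cO$ and $\bar\gamma$ gives the quantization $R$ of the Poisson bivector $\pi=\bar\alpha$.

\subsection{The part of weight zero}
Restriction of cochains is a map of dg Lie algebras $\h(A)\to\h(\cO)$. Hence the algebra $\cA_0$ is defined by the restriction $\mu'(\gamma)$ of \eqref{mu} to $\cO$.

Call a labelled graph \emph{balanced} if at each vertex the sum of the incoming labels equals the sum of the outgoing labels. In such a graph all edges ending at ground vertices have label $0$.

\begin{lemma}
If $\Gamma$ is not balanced, then $D_\Gamma$ vanishes when the aerial vertices carry invariant polyvector fields and the ground vertices carry elements of $\cO$.
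\end{lemma}
\begin{proof}
The function placed at a vertex has weight equal to the sum of the outgoing labels. All weights are non-negative. So its derivative vanishes unless the incoming sum is at most the outgoing sum. The totals of the two sums over all vertices are equal, which forces equality at each vertex.
\end{proof}

Thus $\mu'(\gamma)$ is the sum over all balanced graphs, while $\mu(\bar\gamma)$ is the sum over the graphs with all labels zero.

\section{A propagator with a drift}

\subsection{In the plane}
Let $\kappa=\pi^{-1}e^{-|u|^2}d\re u\wedge d\im u$ be the Gaussian form on $\C$. For $w\in\C$, pull it back by the map
\[
u=\frac{z-tw}{\sqrt t},\qquad z\ne0,\quad t>0,
\]
and integrate over $t$. With a suitable orientation of the $t$-axis, the result is the $1$-form
\begin{equation}\label{nuw}
\nu_w(z)=\frac1{2\pi}\int_0^\infty e^{-|z-tw|^2/t}\,\im\bigl(\overline{(z+tw)}\,dz\bigr)\,\frac{dt}{t^2}.
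\end{equation}
It is closed, because the boundary terms at $t=0$ and $t=\infty$ vanish. For $w=0$ it equals $\frac1{2\pi}d\arg z$.

Write $z=ire^{i\varphi}$, so that $\varphi$ is measured from the upward direction. In terms of the modified Bessel functions, \eqref{nuw} gives $\nu_{-ij/2}=\nu(jr,\varphi)$ for $j\ge0$, where
\begin{equation}\label{nu}
\nu(s,\varphi)=\frac1{2\pi}\,e^{-s\cos\varphi}\bigl(sK_1(s)\,d\varphi-K_0(s)\,d(s\sin\varphi)\bigr).
\end{equation}

\begin{lemma}
The closed form $\nu$ on $[0,\infty)\times S^1$ has the following properties.
\begin{itemize}
\item[(i)] It is of class $C^1$ in the coordinates $(s^{1/3},\varphi)$, and its restriction to $s=0$ is $d\varphi/2\pi$.
\item[(ii)] Its restriction to the ray $\varphi=0$ is zero.
\item[(iii)] As $s\to\infty$, its coefficients and their first derivatives are bounded by a power of $s$ times $e^{-s(1+\cos\varphi)}$.
\end{itemize}
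\end{lemma}
\begin{proof}
Both $K_0(s)$ and $(sK_1(s)-1)/s^2$ have the form $a(s)+b(s)\log s$ with smooth $a$ and $b$. This gives (i). Assertion (ii) is clear from \eqref{nu}. Assertion (iii) holds because $K_0$, $K_1$ and their derivatives are $O(e^{-s})$.
\end{proof}

\subsection{In the half-plane}
To an edge $z\to z'$ with label $j$ we attach the closed form
\[
\omega_j(z,z')=\nu\bigl(j\,|z-z'|,\ \varphi(z,z')\bigr).
\]
Thus $\omega_0=\omega$. For $j>0$ the form is invariant under real translations, but not under dilations.

\begin{lemma}
For distinct $z,z'\in\HH$ one has $|z-z'|\cos\varphi(z,z')\ge\im z'-\im z$.
\end{lemma}
\begin{proof}
Put $h=\im z$, $h'=\im z'$ and $\rho=|z'-\bar z|$. The left-hand side equals
\[
\rho^{-1}\re\bigl((z'-z)(\bar z'-z)\bigr)=\rho-2h(h+h')/\rho .
\]
Since $\rho\ge h+h'$, this is at least $h'-h$.
\end{proof}

\subsection{Vertices of valence two}
The next statement is needed for globalization.

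\begin{lemma}
For all $j$ and all $z_1,z_2\in\HH$ one has $\int_{z\in\HH}\omega_j(z_1,z)\wedge\omega_j(z,z_2)=0$.
\end{lemma}
\begin{proof}
Let $j>0$. By Lemma 2.1, $\nu-d\varphi/2\pi$ has a primitive which vanishes for $s=0$ and for $\varphi=0$. So $\omega_j=\omega+d\psi$, where $\psi(z,z')$ vanishes for $z=z'$ and for real $z$.

We use one prime for evaluation at $(z_1,z)$ and two primes for evaluation at $(z,z_2)$. Then
\[
\omega_j'\wedge\omega_j''-\omega'\wedge\omega''=d\bigl(\psi'\omega_j''-\psi''\omega'\bigr).
\]
In view of \eqref{biv}, it is enough to compute the boundary terms of the right-hand side.

Small circles around $z_2$ and $z_1$ contribute $\psi(z_1,z_2)$ with opposite signs. If $z_1=z_2$, the single circle contributes zero. On the real line, $\omega_j''$ and $\psi''$ vanish.

On a large semicircle $\varphi'=O(|z|^{-1})$. By Lemma 2.1(iii), $\psi'=-\varphi'/2\pi$ up to an exponentially small error, while $\omega_j''$ grows at most polynomially. So, up to an exponentially small error, the integrand is
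\[
-\frac1{2\pi}\bigl(\varphi'\omega''+d(\varphi'\psi'')\bigr).
\]
Its integral tends to zero, because $\int|\omega''|$ is bounded and $\psi''$ vanishes at the two endpoints.
\end{proof}

\section{Configurations with a scale and the local theorem}

\subsection{The compactification}
Let $\fC_{n,m}$ be the space of configurations modulo real translations only. It has dimension $2n+m-1$, and $\fC_{0,1}$ is a point. For $2n+m\ge2$, let $\overline\fC_{n,m}$ be its closure in $\overline C_{n,m}\times\prod[0,\infty]$. Here $\overline C_{n,m}$ is Kontsevich's compactification, and the other factors record all distances between the points and their complex conjugates. This is a compact semialgebraic set; compare [M].

A point of $\overline C_{n,m}$ determines a tree of nested clusters, among which we count the whole configuration. A stratum with $c$ clusters has codimension $c-1$. A point of $\overline\fC_{n,m}$ is determined by a point of $\overline C_{n,m}$ and a size in $[0,\infty]$ for each cluster. So the codimension of a stratum of $\overline\fC_{n,m}$ is the number of clusters of size $0$ or $\infty$.

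If one cluster is properly contained in another, then either the first has size $0$ or the second has size $\infty$. This leaves three types of faces of codimension one.
\begin{itemize}
\item[(I)] A group of $k\ge2$ aerial points collapses to a point of $\HH$.
\item[(II)] A group of points, possibly all of them, collapses to a real point. The face is $C_{k,l}\times\fC_{n-k,m-l+1}$.
\item[(III)] The configuration splits into groups of finite size, infinitely far from each other. Of these, $p$ are infinitely far from $\R$ and $q$ are not. Groups of one point are allowed. The face is
\[
C_{p,q}\times\prod_{i=1}^p\Conf_{k_i}(\C)/\C\times\prod_{i=1}^q\fC_{n_i,m_i}.
\]
\end{itemize}

\subsection{Stokes' formula}
For a labelled graph $\Gamma$, let $\widetilde\omega_\Gamma$ be the product of the forms $\omega_{j_e}$ over its edges.

\begin{lemma}
Let $\Gamma$ be balanced. Then the integrals of $\widetilde\omega_\Gamma$ over $\fC_{n,m}$ and over its faces converge absolutely, and the sum of the integrals over the oriented faces is zero. A face on which an edge with nonzero label has infinite length contributes zero.
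\end{lemma}
\begin{proof}
For an edge $e\colon z\to z'$ put $s_e=j_e|z-z'|$ and $\varphi_e=\varphi(z,z')$. These functions define a continuous semialgebraic map
\[
\overline\fC_{n,m}\to Y=\prod_{j_e=0}S^1\times\prod_{j_e>0}\bigl([0,\infty]\times S^1\bigr).
\]
On $[0,\infty]$ we use the coordinate $s^{1/3}$ near $0$ and the coordinate $1/s$ near $\infty$. Since $\Gamma$ is balanced, Lemma 2.2 gives
\[
\sum_es_e\cos\varphi_e\ \ge\sum_{e\colon z\to z'}j_e(\im z'-\im z)=0
\]
on $\fC_{n,m}$. Take a smooth function $\chi$ equal to $0$ on $(-\infty,-\frac12]$ and to $1$ on $[-\frac14,\infty)$. Then $\widetilde\omega_\Gamma$ is the pull-back of
\[
\chi\Bigl(\frac{\sum s_e\cos\varphi_e}{1+\sum s_e}\Bigr)\bigwedge_e\nu(s_e,\varphi_e).
\]
On the support of this form, $\sum s_e(1+\cos\varphi_e)\ge\frac12(\sum s_e-1)$. By Lemma 2.1 it is therefore of class $C^1$ on the whole of $Y$, and it vanishes wherever some $s_e=\infty$.

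A compact semialgebraic chain is a current of finite mass. Its boundary is the sum of its faces, and taking the boundary commutes with semialgebraic direct images [HLTV]. Since $\widetilde\omega_\Gamma$ is closed, the lemma follows.
\end{proof}

\subsection{We formulate the local theorem}
For a Maurer--Cartan element $\gamma$ put
\begin{equation}\label{Phi}
\Phi_m(\gamma)=\sum_{n\ge0}\frac1{n!}\sum_{\Gamma\text{ balanced}}\Bigl(\int_{\fC_{n,m}}\widetilde\omega_\Gamma\Bigr)D_\Gamma(\gamma,\dots,\gamma).
\end{equation}
We regard it as an operator with $m$ arguments in $\cO$.

If $k$ of the aerial vertices carry $\xi$, the graph has $2n-k$ edges. So only the terms with $k=1-m$ contribute. Thus $\Phi_1$ is a differential operator, $\Phi_0$ is a $1$-form with values in $\cO[[\hbar]]$, and the other $\Phi_m$ vanish. Modulo $\hbar$ we have $\Phi_1=\mathrm{id}$ and $\Phi_0=0$, because there is no graph with one vertex and one edge.

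\begin{theorem*}
The pair $(\Phi_0,\Phi_1)$ is an isomorphism from the curved $A_\infty$ structure $d+\mu'(\gamma)$ to the curved $A_\infty$ structure $d+\mu(\bar\gamma)$. The sum \eqref{Phi} is $G$-equivariant, and it does not change if a $1$-form with values in the Lie algebra of $G$ is added to $\gamma$.
\end{theorem*}

In particular, for a trivial bundle over a vector space, $\Phi_1$ is an explicit isomorphism $\cA_0\to R$. The proof depends on the following statement.

\begin{klemma}
Let $\Gamma$ be an oriented graph with $n\ge2$ vertices and $2n-2$ edges, each of which joins two different vertices. Let $w_e$ be complex numbers whose incoming and outgoing sums agree at every vertex. Then
\[
\int_{\Conf_n(\C)/\C}\ \bigwedge_{e\colon a\to b}\nu_{w_e}(z_b-z_a)=0 .
\]
\end{klemma}

\subsection{The theorem follows from the Key-Lemma}
Apply Lemma 3.2 to all balanced graphs with $2n+m-2$ edges. Multiply by $D_\Gamma(\gamma,\dots,\gamma)/n!$ and take the sum. By Lemma 1.3, the condition of being balanced discards only zero operators. So the graphs on each face can be regrouped by the Leibniz rule, as in [K, Section 6.4].

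\emph{Faces of type} (I). The edges inside the collapsing group have $s_e=0$. By Lemma 2.1(i) they all carry the angle form of the plane, whatever their labels. By Kontsevich's lemma, only two points joined by one edge contribute. The sum over the direction and the label of this edge is the Schouten bracket. We get \eqref{Phi} with one argument replaced by $\frac12[\gamma,\gamma]=-d\gamma$, which is $d\Phi$ up to sign.

\emph{Faces of type} (II). An edge which leaves the collapsing group has $\varphi_e=0$, and its form vanishes by Lemma 2.1(ii). So we may assume that no edge leaves the group. Since $\Gamma$ is balanced, the entering edges then have label $0$, and both the inner graph and the quotient graph are balanced. The inner edges have $s_e=0$ and carry the form $\omega$. These faces give the terms $\Phi(\dots,\mu'(\gamma)(\dots),\dots)$.

\emph{Faces of type} (III). By Lemma 3.2 we may assume that all edges between different groups have label $0$. Then the graph inside each group is balanced, and the integral is a product of integrals over the factors of the face.

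Consider a group which is infinitely far from $\R$. Inside it $\varphi(z,z')=\arg(z'-z)-\pi/2$, so an edge $e$ carries the form $\nu_{w_e}$ with $w_e=-ij_e/2$. If the group has more than one point, its factor vanishes by the Key-Lemma. If it is a single point, all edges at this point have label $0$, so $\gamma$ enters there only through $\bar\gamma$.

The factor $C_{p,q}$ gives Kontsevich's weight, which is zero if an edge starts at a real point. Each factor $\fC_{n_i,m_i}$ gives a coefficient of $\Phi$. So these faces give the terms $\mu(\bar\gamma)(\Phi(\dots),\dots,\Phi(\dots))$.

Altogether we obtain
\[
\pm\,d\Phi+\sum\pm\,\Phi\bigl(\dots,\mu'(\gamma)(\dots),\dots\bigr)=\sum\pm\,\mu(\bar\gamma)\bigl(\Phi(\dots),\dots,\Phi(\dots)\bigr).
\]
The aerial points have the complex orientation, and $\gamma$ has even total degree. So the signs depend only on the arrangement of the real points. They are the signs in the boundary of a multiplihedron, which are those in the equation of an $A_\infty$ morphism (see [M]). This proves the first assertion.

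The operators $D_\Gamma$ are $G$-equivariant. Suppose that a vertex carries an element of the Lie algebra of $G$. It has one outgoing edge and at most one incoming edge, and the two labels agree. Integrate over the position of this vertex first. If there is no incoming edge, the result is zero for dimension reasons. Otherwise it is zero by \eqref{biv} when the label is $0$, and by Lemma 2.3 when it is positive. This proves the second assertion. \qed

\section{The integrals in the plane}
Here we prove the Key-Lemma. If $\Gamma$ is not connected, the integrand is pulled back from a space of smaller dimension and vanishes. So let $\Gamma$ be connected, and let $I$ be its set of edges.

\subsection{We change the order of integration}
Let $Z\subset\R^I$ be the space of real vectors whose incoming and outgoing sums agree at every vertex. Its dimension is
\[
g=|I|-n+1=n-1\ge1,
\]
and $w\in Z\otimes\C$. The differences $z_e=z_b-z_a$ identify $\C^n/\C$ with $Z^\perp\otimes\C$. Consider the form
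\[
\Theta=\bigwedge_eu_e^*\kappa,\qquad u_e=\frac{z_e-t_ew_e}{\sqrt{t_e}},
\]
on $(Z^\perp\otimes\C)\times\R_{>0}^I$. Integrating it over $t$ gives, up to sign, the integrand of the Key-Lemma.

The map $(z,t)\mapsto(u_e)$ is a semialgebraic map between manifolds of the same dimension $2|I|$. Hence the number of isolated points in its fibres is bounded. The Gaussian measure on $\C^I$ is finite, so $\int|\Theta|<\infty$ by the area formula. We may therefore integrate over $z$ first. We shall show that the result is zero for every $t$.

\subsection{The Gaussian integral}
Separate the real and imaginary parts of $z$. The integral of $\Theta$ over $z$ becomes $\pm\beta_{\re w}\wedge\beta_{\im w}$, where for $v\in Z$ we put
\[
\beta_v=\int_{x\in Z^\perp}\bigwedge_e\pi^{-1/2}e^{-u_e^2}du_e,\qquad u_e=\frac{x_e-t_ev_e}{\sqrt{t_e}}.
\]
This is a $g$-form in the variables $t$. Fix a basis $c_1,\dots,c_g$ of $Z$, and for $p,q\in\C^I$ put
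\[
\langle p,q\rangle=\sum_ep_eq_e\,dt_e,\qquad b(p)=\langle c_1,p\rangle\wedge\dots\wedge\langle c_g,p\rangle .
\]

\begin{lemma}
At each point $t$, the form $\beta_v$ lies in the linear span of the forms $b(q)$ with $q\in Z\otimes\C$.
\end{lemma}
\begin{proof}
Put $P_e=x_e/t_e$. Since $x$ is orthogonal to $v$, we have
\[
\sum_eu_e^2=\sum_et_eP_e^2+\sum_et_ev_e^2,\qquad \sqrt{t_e}\,du_e=dx_e-\tfrac12(P_e+v_e)\,dt_e .
\]
Since $x$ is orthogonal to $c_k$, we also have $\sum_ec_{ke}\sqrt{t_e}\,du_e=-\frac12\langle c_k,P+v\rangle$.

Complete $c_1,\dots,c_g$ to a basis of $\R^I$. We see that the part of $\bigwedge_e\sqrt{t_e}\,du_e$ of top degree in $dx$ is a constant multiple of $b(P+v)$ times the volume form of $Z^\perp$. Therefore $\beta_v$ is proportional to the expectation $\Ex\,b(P+v)$. Here $P$ is a Gaussian vector with density proportional to $\exp(-\sum t_ep_e^2)$, on the orthogonal complement of $Z$ for the quadratic form $\sum t_ep_e^2$.

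Let $Q$ and $Q'$ be Gaussian vectors in $Z$ with the density given by the same formula, and let $P,Q,Q'$ be independent. Then the coordinates of $P+Q$ are independent and have mean zero. The polynomial $b(p)$ has degree at most one in each $p_e$, because $dt_e\wedge dt_e=0$. Hence
\[
\Ex\,b(P+Q+a)=b(a)\qquad\text{for all }a\in\C^I .
\]
The distribution of $Q+iQ'$ is invariant under multiplication by complex numbers of modulus one. So $\Ex f(Q+iQ')=f(0)$ for every holomorphic polynomial $f$. Combining the two identities, we get
\[
\Ex\,b(P+v)=\Ex\,b(P+Q+iQ'+v)=\Ex\,b(iQ'+v).
\]
The vector $iQ'+v$ lies in $Z\otimes\C$, which proves the lemma.
\end{proof}

\subsection{The end of the computation}
It remains to check that $b(q)\wedge b(q')=0$ for $q,q'\in Z\otimes\C$. If $q=0$, then $b(q)=0$ because $g\ge1$. Otherwise, expand the first arguments in the identity
\[
\langle q',q\rangle-\langle q,q'\rangle=0
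\]
in the basis $c_k$. We get a nontrivial linear relation among the $2g$ one-forms $\langle c_k,q\rangle$ and $\langle c_k,q'\rangle$. Their product is therefore zero.

This proves the Key-Lemma and completes the proof of Theorem 3.3. \qed

\section{The Koszul bimodule over a manifold}

\subsection{The formality theorem for two branes}
We recall the main result of [CFFR], for the subspaces $W$ and $W\oplus V$ of $W\oplus V$. Put $K=\cO$.

\begin{theorem*}[{[CFFR]}]
The augmentations of $B$ and $A$ extend to an $A_\infty$ $B$-$A$-bimodule structure on $K$, which is $\cO$-multilinear and $GL(V)$-equivariant. For $W=0$ it satisfies Keller's condition: the induced maps $B\to\RHom_A(K,K)$ and $A^\opp\to\RHom_B(K,K)$ are quasi-isomorphisms in each weight.

Let $\cat$ be the $A_\infty$ category with two objects formed by $A$, $B$ and $K$. There is an $L_\infty$ morphism $\F$ from the polyvector fields on $W\oplus V$ to the Hochschild complex of $\cat$. Its projections to the Hochschild complexes of $A$ and $B$ are $\U$ and $\U\circ\cD$.
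\end{theorem*}

The components of $\F$ with values in $K$ are sums over graphs, evaluated at zero in the generators $V^*$ and $V$. The argument from $K$ is placed at $0$, the arguments from $B$ on the negative axis, and those from $A$ on the positive axis. There are edges of two kinds.

An edge with an index in $W$ starts at an aerial vertex and carries $\omega$. An edge $z\to z'$ with an index in $V$ starts in $\HH$ or on the negative axis, and ends in $\HH$ or on the positive axis. Put $u=\sqrt z$ and $u'=\sqrt{z'}$, taken in the first quadrant, and $\sigma u=-\bar u$. Then this edge carries the form
\[
\theta(u,u')=\omega(u,u')+\omega(\sigma u,u').
\]
Where $z$ and $z'$ collide in $\HH$, this form becomes $\frac1{2\pi}\bigl(d\arg(z'-z)-d\arg z\bigr)$. Because of the second summand, short loops with an index in $V$ are allowed, and they carry $-\frac1{2\pi}d\arg z$. This point is also discussed in [CRT].

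\subsection{Vector fields}
For a vector field $\xi$ of the form \eqref{fiblin} put $\dv_V\xi=\sum_ba^b_b(x)$.

\begin{lemma}
For $n\ge2$, the component $\F_n$ vanishes if one argument lies in $\gl(W)\oplus\gl(V)$, or if all arguments have the form \eqref{fiblin}. For $\xi$ of this form, the only $K$-component of $\F_1(\xi)$ is the operator $\xi-\frac12\dv_V\xi$ on $K$.
\end{lemma}
\begin{proof}
By Section 1.1, we need only consider the $K$-components. Call an aerial vertex \emph{passing} if it has one outgoing edge and at most one incoming edge, which is of the same kind.

The integral over the position of a passing vertex is zero. If it has only one edge, possibly a short loop, this holds for dimension reasons. For two $W$-edges it is \eqref{biv}. For two $V$-edges, note that $\omega(\sigma u,\sigma u')=-\omega(u,u')$. So $\theta(u_1,u)$, as a form in $u\in\HH$, changes sign under $\sigma$. Since $\sigma$ reverses the orientation, the integral over the quadrant unfolds to
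\[
\int\theta(u_1,u)\wedge\theta(u,u_2)=\int_{u\in\HH}\bigl(\omega(u_1,u)+\omega(\sigma u_1,u)\bigr)\wedge\omega(u,u_2).
\]
This is zero by \eqref{biv}. Hence a graph with a passing vertex has zero weight, unless its only other vertex is the point $0$.

A vertex carrying an element of $\gl(W)\oplus\gl(V)$ is passing. Suppose now that all $n$ aerial vertices carry fields of the form \eqref{fiblin}. A vertex which receives no $W$-edge is passing. There are at most $n$ such edges, so if every aerial vertex receives one, then every aerial vertex is passing.

It remains to consider one aerial vertex $z$ and the point $0$. The configuration space is the interval $0<\arg z<\pi$. The edge $z\to0$ carries $\frac1\pi d\arg z$ and has weight $1$. The short loop has weight $-\frac12$.
\end{proof}

\subsection{The global bimodule}
Let $L$ be a line bundle on $M$, with a flat connection on $L^2\otimes(\det E)^{-1}$. The bimodule structure on $K$ is $\cO$-multilinear and equivariant. So it makes $\Gamma(M,L)$ an $A_\infty$ bimodule over $\Gamma(M,\Lambda(E))$ and $\Gamma(M,S(E^*))$.

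\begin{proposition}
This structure deforms to an $A_\infty$ $\cB$-$\cA$-bimodule structure on $L_\hbar=\Gamma(M,L)[[\hbar]]$, which is invariant under the weighted dilations of $E$.
\end{proposition}
\begin{proof}
Let $e$ be a formal frame of $E$ as in Section 1.2. Trivialize $L$ on the same formal neighbourhood by a section $\ell$ such that $\ell^2/\det e$ is horizontal. The jets of sections of $L$ then form a bundle with fibre $K$. In local frames its flat connection is
\[
d+\xi-\tfrac12\dv_V\xi+\beta,
\]
where $\beta$ is a closed scalar $1$-form. The term $\beta$ acts trivially on Hochschild cochains. By Lemma 5.2, the induced connection on the cochains of $\cat$ is $d+[\F_1(\xi),\cdot\,]$.

Let $\h(\cat)$ be the dg Lie algebra of forms with values in the invariant polydifferential cochains of $\cat$. Here we take the product over the numbers and the weights of the arguments. By Lemma 5.2, the element
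\[
\sum_{n\ge1}\frac1{n!}\F_n(\gamma,\dots,\gamma)-\F_1(\xi)
\]
is divisible by $\hbar$ and does not depend on the frame. It solves the Maurer--Cartan equation in $\hbar\,\h(\cat)[[\hbar]]$. Its projections to $\h(A)$ and $\h(B)$ are the solutions which define $\cA$ and $\cB$.

As in Section 1.2, the de Rham complex of the connection is exact in positive degrees, and it has finite length. So the inclusion of the horizontal sections in $\h(\cat)$ is a quasi-isomorphism, and our solution is gauge equivalent to a horizontal one. The latter is the required bimodule structure.
\end{proof}

\section{Proof of the Main Theorem}

\subsection{The statement in full}
As in [Sh1], a graded algebra is \emph{Koszul} over its part of weight zero if that part has a graded projective resolution whose $i$-th term is finitely generated in weight $i$. Below, $\RHom$ is the complex of cochains on the bar construction, taken separately in each weight.

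\begin{theorem*}[Main Theorem]
Let $E=\bigoplus_{j\ge1}E_j$ be a vector bundle on $M$, and let $\alpha=\hbar\alpha_1+\dots$ be a formal Poisson bivector of weight zero on $E$. Let $\cA$, $\cB$ and $R$ be the Kontsevich quantizations of $E$, $E^*[1]$ and $M$.
\begin{itemize}
\item[(1)] The star-products $\cA_0$, $\cB_0$ and $R$ on $M$ are equivalent.
\item[(2)] Let $L$ be a line bundle such that $L^2\otimes(\det E)^{-1}$ has a flat connection. Then $L$ deforms to an invertible $R$-bimodule $L_\hbar$, and there are $A_\infty$ quasi-isomorphisms
\begin{equation}\label{dual}
\cB\to\RHom_\cA(L_\hbar,L_\hbar),\qquad\cA^\opp\to\RHom_\cB(L_\hbar,L_\hbar).
\end{equation}
\item[(3)] If $E=E_1$, then $\cA$ and $\cB$ are Koszul algebras over $R$. For $L$ as in {\rm(2)}, one has $\Ext^\bullet_\cA(L_\hbar,L_\hbar)\cong\cB$ and $\Ext^\bullet_\cB(L_\hbar,L_\hbar)\cong\cA^\opp$.
\end{itemize}
\end{theorem*}

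\subsection{The base algebra}
The degree zero part of $\h(\cO)$ consists of $0$-forms with values in differential operators and $1$-forms with values in $\cO$. The gauge group therefore consists of the pairs $(\Phi_0,\Phi_1)$ congruent to $(0,\mathrm{id})$ modulo $\hbar$. It acts by transport of the curved $A_\infty$ structure.

By the second assertion of Theorem 3.3, the pair \eqref{Phi} does not depend on the local frame. So it is a global element of this group. By the first assertion, it takes the solution which defines $\cA_0$ to the solution which defines $R$. Hence these two star-products are equivalent.

The same argument applies to $B$ and $\cD(\gamma)$, whose restriction to $\cO$ is again $\bar\gamma$. This proves (1).

\subsection{The duality}
Take the bimodule $L_\hbar$ of Proposition 5.3. It is concentrated in degree zero and weight zero. So the operations with arguments on one side only reduce to ordinary actions, which factor through $\cB_0$ and $\cA_0$. These two actions commute.

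Modulo $\hbar$ we get the invertible bimodule $\Gamma(M,L)$. Since $L_\hbar$ is complete and torsion-free, it is finitely generated and projective on both sides, and it is an invertible $\cB_0$-$\cA_0$-bimodule. By (1) it is an invertible $R$-bimodule. If $L$ is trivial, then $L_\hbar$ is free of rank one on each side.

The $A_\infty$ bimodule structure defines the $A_\infty$ morphisms \eqref{dual}. In each weight all the complexes are complete and torsion-free. So it is enough to show that the two maps are quasi-isomorphisms modulo $\hbar$.

Modulo $\hbar$, they factor through the subcomplexes of $\cO(M)$-multilinear cochains. These subcomplexes have the same cohomology as the full complexes, because the bar resolutions over $\cO(M)$ and over $\C$ are both projective. The maps into these subcomplexes are obtained from the maps of Theorem 5.1 for $W=0$ by taking sections of associated bundles. The latter maps are quasi-isomorphisms of complexes of representations of the reductive group $\prod_jGL(V_j)$. Hence they are equivariant homotopy equivalences, and they remain so on sections. This proves (2).

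\subsection{The quadratic case}
Let $E=E_1$. The module $\cO(M)$ over $\Gamma(M,S(E^*))$ has the Koszul resolution. Its $i$-th term is induced from the finitely generated projective $\cO(M)$-module $\Gamma(M,\Lambda^iE^*)$, placed in weight $i$. By lifting idempotents, we lift this term to a graded projective $\cA$-module $P_i$.

Suppose that the $i$-th syzygy has been lifted to an $\cA$-module $N_i$ with complete torsion-free components, starting with $N_0=\cA_0$. The surjection $P_i/\hbar\to N_i/\hbar$ lifts to a surjection $P_i\to N_i$. Its kernel is a lift of the next syzygy with the same properties. By induction, $\cA$ is Koszul. The same argument with $\Gamma(M,S^iE)$ applies to $\cB$.

Finally, $\Ext^{>0}_{\C[[\hbar]]}(F,L_\hbar)=0$ for every flat module $F$, since $L_\hbar$ is complete and torsion-free. Hence the bar complexes in \eqref{dual} compute the $\Ext$ algebras in the categories of graded modules. Passing to cohomology in \eqref{dual} gives (3).

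This completes the proof of the Main Theorem, and of the theorem in Section 0.3. \qed

\subsection{Which star-products can serve as the base}
\begin{corollary}
Let $R$ be the Kontsevich quantization of a formal Poisson bivector $\pi$ on $M$. There is a graded star-product on $S(E^*)$ with weight zero part equivalent to $R$ if and only if $\pi$ lifts to a formal Poisson bivector of weight zero on $E$.
\end{corollary}
\begin{proof}
If $\pi$ lifts, apply assertion (1) of the Main Theorem.

Conversely, the formality morphism is a quasi-isomorphism in each weight. So every graded star-product is equivalent to the quantization of some $\alpha$ of weight zero. By assertion (1), the bivectors $\bar\alpha$ and $\pi$ have equivalent quantizations. They are therefore related by the exponential of a formal vector field on $M$ divisible by $\hbar$. Lift this vector field to $E$ by the chosen connections, and apply its exponential to $\alpha$. The result is a lift of $\pi$.
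\end{proof}

\end{document}
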